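\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The four functions theorem and its $q$-analogue]{The four
functions theorem and its $q$-analogue without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Christofides's $q$-analogue
of the four functions theorem. It uses neither the four functions
theorem, which it reproves, nor Birkhoff's representation theorem,
nor induction. Instead we show that the best constant $K$ in the four
functions inequality on a fixed lattice satisfies $K \leq \sqrt{K}$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $L$ is a finite distributive lattice. For $X,Y \subseteq
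L$, let $X \vee Y$ and $X \wedge Y$ be the sets of all joins $x \vee
y$ and all meets $x \wedge y$, respectively, with $x \in X$ and $y
\in Y$. The sum of a function $f$ over $X$ is written $f(X)$. Call a
quadruple $(\alpha,\beta,\gamma,\delta)$ of non-negative real
functions on $L$ \emph{admissible} if
\[
\alpha(x)\beta(y) \leq \gamma(x \vee y)\delta(x \wedge y)
\quad \text{for all } x,y \in L.
\]
In this language, the four functions theorem of Ahlswede and
Daykin~\cite{AD} takes the following form.

\begin{theorem}\label{4FT}
If $(\alpha,\beta,\gamma,\delta)$ is admissible and $X,Y \subseteq
L$, then
\[
\alpha(X)\beta(Y) \leq \gamma(X \vee Y)\delta(X \wedge Y).
\]
\end{theorem}

The standard proof embeds $L$ in the lattice of subsets of an
$n$-element set, settles the case $n=1$ by a calculation, and then
runs an induction on $n$. Other proofs can be found
in~\cite{AZ,GRST,HKS}.

The \emph{rank} $r(x)$ of $x \in L$ is the greatest length of a chain
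from the least element of $L$ to $x$. For real polynomials $P$ and
$R$, the notation $P \ll R$ means that each coefficient of $P$ is at
most the corresponding coefficient of $R$. Bj\"orner~\cite{Bjorner}
proved a version of the FKG inequality for this ordering and asked
for a similar version of Theorem~\ref{4FT}. It was supplied by
Christofides~\cite{Christofides}.

\begin{theorem}\label{main}
If $(\alpha,\beta,\gamma,\delta)$ is admissible and $X,Y \subseteq
L$, then
\[
\sum_{x \in X} \alpha(x)q^{r(x)} \sum_{y \in Y} \beta(y)q^{r(y)}
\ll
\sum_{x \in X \vee Y} \gamma(x)q^{r(x)}
\sum_{y \in X \wedge Y} \delta(y)q^{r(y)}.
\]
\end{theorem}

Christofides passes to sets by a rank-preserving form of Birkhoff's
representation theorem and groups pairs of sets by their union and
intersection. This leaves an inequality about complementary pairs,
whose square he derives from Theorem~\ref{4FT}. Chan and
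Pak~\cite{CP} follow a similar plan for several variables. According
to the account in~\cite[Section~1.3]{CCPS}, the inequality about
complementary pairs goes back to Reuter~\cite{Reuter}. It was also
found by Lov\'asz and Saks~\cite{LS}, who deduce it from their
localization theorem for set functions.

We show that Theorem~\ref{main} needs no correlation inequality as
input. The grouping and the squaring below are those
of~\cite{Christofides}, carried out inside $L$. What we add is that
these two steps already suffice. If Theorem~\ref{4FT} failed on $L$
by a factor $\lambda > 1$, they would make it fail \emph{on the same
lattice} by a factor of at least $\lambda^2$, whereas it trivially
cannot fail by more than $|L|^2$. So the embedding, the calculation
for $n=1$ and the induction all disappear. Setting $q=1$ then gives a
proof of Theorem~\ref{4FT}, which, as Christofides points out, his
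argument does not.

Making a crude bound improve itself is a familiar device. It
underlies the tensor power trick, and the step of multiplying by
reflected functions and then summing resembles Ball's convolution
argument for Brascamp--Lieb constants (see~\cite{BCCT}). We are not
aware of an earlier proof of Theorem~\ref{4FT} or Theorem~\ref{main}
by the argument given here.

Section~2 contains the proof, and Section~3 notes that it also covers
several variables. We use three textbook properties of finite
distributive lattices: cancellation, De Morgan's laws and the modular
law for the rank. For completeness they are verified in the appendix.

\section{Proof of Theorem~\ref{main}}

Partition $L \times L$ into \emph{blocks}, putting two pairs in the
same block when they have the same meet and the same join. We shall
compare the two sides of Theorem~\ref{main} one block at a time. The
statement we need is the lattice form of Reuter's inequality.

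\begin{theorem}\label{block}
If $(\alpha,\beta,\gamma,\delta)$ is admissible and $B$ is a block,
then
\[
\sum_{(x,y) \in B} \alpha(x)\beta(y) \leq
\sum_{(x,y) \in B} \gamma(x)\delta(y).
\]
\end{theorem}

\begin{proof}[Theorem~\ref{block} implies Theorem~\ref{main}]
Redefine $\alpha,\beta,\gamma,\delta$ to be zero outside $X$, $Y$, $X
\vee Y$, $X \wedge Y$ respectively. The quadruple remains admissible.
The two coefficients of $q^k$ are now the sums of $\alpha(x)\beta(y)$
and of $\gamma(x)\delta(y)$ over all $(x,y) \in L \times L$ with
$r(x)+r(y)=k$. These pairs form a union of blocks, by the modular law
$r(x)+r(y) = r(x \vee y) + r(x \wedge y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
Let $K$ be the least non-negative number such that
\begin{equation}\label{K}
\alpha(L)\beta(L) \leq K\,\gamma(L)\delta(L)
\end{equation}
for \emph{every} admissible quadruple on $L$. It exists because the
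set of such numbers is closed and contains $|L|^2$, each term
$\alpha(x)\beta(y)$ being at most $\gamma(L)\delta(L)$.

Take an admissible quadruple $(\alpha,\beta,\gamma,\delta)$ and a
block $B$. By cancellation and De Morgan's laws
(Lemma~\ref{facts}), we can write $B = \{(x,x') : x \in S\}$, where
$S$ is a sublattice of $L$ and $x \mapsto x'$ is an involution of $S$
that exchanges joins and meets. For $x \in S$ put
\begin{align*}
a(x) &= \alpha(x)\beta(x'), & c(x) &= \gamma(x)\delta(x'),\\
b(x) &= \alpha(x')\beta(x), & d(x) &= \gamma(x')\delta(x),
\end{align*}
and let $a,b,c,d$ vanish on the rest of $L$. Then $(a,b,c,d)$ is
admissible: $a(x)b(y)$ is zero unless $x,y \in S$, and in that case
\begin{align*}
a(x)b(y) &= \alpha(x)\beta(y) \cdot \alpha(y')\beta(x')\\
&\leq \gamma(x \vee y)\delta(x \wedge y) \cdot
\gamma(x' \vee y')\delta(x' \wedge y')
= c(x \vee y)\,d(x \wedge y).
\end{align*}
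The involution also shows that $a(L)=b(L)$ and $c(L)=d(L)$. Hence
\eqref{K}, applied to $(a,b,c,d)$, gives $a(L)^2 \leq K c(L)^2$, that
is,
\begin{equation}\label{rootK}
\sum_{(x,y) \in B} \alpha(x)\beta(y) \leq
\sqrt{K} \sum_{(x,y) \in B} \gamma(x)\delta(y).
\end{equation}
Summing over all blocks, we find that $\alpha(L)\beta(L) \leq
\sqrt{K}\,\gamma(L)\delta(L)$ for every admissible quadruple. The
minimality of $K$ forces $K \leq \sqrt{K}$. Thus $K \leq 1$, and
\eqref{rootK} proves the theorem.
\end{proof}

\section{A multivariate version}

The rank entered the proof only through the modular law. Let
$r_1,\ldots,r_m$ be any non-negative integer-valued functions on $L$
that obey this law, and put $w(x) = q_1^{r_1(x)} \cdots
q_m^{r_m(x)}$. The monomial $w(x)w(y)$ is constant on each block, so
the same deduction from Theorem~\ref{block} gives Theorem~\ref{main}
with $w$ in place of $q^{r}$. This is the multivariate inequality of
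Chan and Pak~\cite[Theorem~6.1]{CP}.

\appendix
\section{}

The facts collected here are classical; see~\cite{Birkhoff}. Recall
that in a distributive lattice each of $\vee$ and $\wedge$
distributes over the other.

\begin{lemma}\label{facts}
The following hold in $L$.
\begin{itemize}
\item[(i)] If $x \wedge y = x \wedge z$ and $x \vee y = x \vee z$,
then $y=z$.
\item[(ii)] Every block has the form $\{(x,x') : x \in S\}$, where
$S$ is a sublattice and $x \mapsto x'$ is an involution of $S$ with
$(x \vee y)' = x' \wedge y'$ and $(x \wedge y)' = x' \vee y'$.
\item[(iii)] $r(x)+r(y) = r(x \vee y)+r(x \wedge y)$ for all $x,y \in
L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\[
y = y \wedge (x \vee z) = (x \wedge y) \vee (y \wedge z)
= (x \wedge z) \vee (y \wedge z) \leq z,
\]
and $z \leq y$ by symmetry.

(ii) Let $B$ be the block with meet $u$ and join $v$, and let $S$ be
the set of first coordinates of its pairs. By (i), each $x \in S$ has
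exactly one partner $x'$ with $(x,x') \in B$. Since also $(x',x) \in
B$, we have $x' \in S$ and $x''=x$. All elements of $S$ lie between
$u$ and $v$, so for $x,y \in S$ distributivity gives
\begin{align*}
(x \vee y) \wedge (x' \wedge y') &= (u \wedge y') \vee (u \wedge x') = u,\\
(x \vee y) \vee (x' \wedge y') &= (v \vee y) \wedge (v \vee x) = v.
\end{align*}
Thus $(x \vee y, x' \wedge y') \in B$. Replacing $x,y$ by $x',y'$
shows that $(x' \vee y', x \wedge y) \in B$ as well, and (ii)
follows.

(iii) For $s \leq t$ let $\ell(s,t)$ be the greatest length of a
chain from $s$ to $t$, and let $z \in L$. By (i), each step of such a
chain remains strict either after taking meets with $z$ or after
taking joins with $z$. Hence
\begin{equation}\label{chain}
\ell(s,t) \leq \ell(s \wedge z, t \wedge z) + \ell(s \vee z, t \vee z).
\end{equation}
When $s$ is the least element and $z \leq t$, this reads $r(t) \leq
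r(z) + \ell(z,t)$. Concatenating chains gives the reverse inequality,
so $\ell(z,t) = r(t)-r(z)$. Finally, the choices $(s,t,z) = (x \wedge
y, x, y)$ and $(s,t,z) = (y, x \vee y, x)$ in \eqref{chain} show that
$\ell(x \wedge y, x) = \ell(y, x \vee y)$. Therefore $r(x) - r(x
\wedge y) = r(x \vee y) - r(y)$.
\end{proof}

\end{document}
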